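\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\def\Br{{\mathrm{Br}}}
\def\Pic{{\mathrm{Pic}}}
\def\Gal{{\mathrm{Gal}}}
\def\End{{\mathrm{End}}}
\def\Hom{{\mathrm{Hom}}}
\def\GL{{\mathrm{GL}}}
\def\SL{{\mathrm{SL}}}
\def\Sha{{\mathrm{Sha}}}
\def\inv{{\mathrm{inv}}}
\def\et{\mathrm{\acute et}}
\def\AA{{\mathbf A}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\Ga{\Gamma}
\def\ov{\overline}

\title{Pathological conic bundles over elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The first smooth projective variety $X$ over a number field $k$ such that
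\begin{equation}\label{path}
X(k)=\emptyset\qquad\text{and}\qquad X(\AA_k)^{\et,\Br}\not=\emptyset
\end{equation}
was a threefold found by Poonen \cite{Po}, whose notation for the \'etale
Brauer--Manin set we follow. Surfaces were then obtained in \cite{HS}, and
varieties with trivial Albanese variety in \cite{Sm}.
Colliot-Th\'el\`ene, P\'al and Skorobogatov \cite[Thm. 5.6]{CPS} proved that
(\ref{path}) can hold for a conic bundle over an elliptic curve $E$. They use
one real quadratic field and one curve, with $E(k)=0$ and a large Galois image.
Berg and Nakahara \cite{BN} gave a similar example with $E(k)\simeq\Z$.
Both constructions move an adelic point at two real places, so they say nothing
about $\Q$ or about totally imaginary fields. Over such fields there is no
example at all when $E(k)$ and the Shafarevich--Tate group $\Sha(E)$ are finite
\cite[Prop. 6.5]{CPS}.

In this paper we find all the pairs $(k,E)$ for which an example exists. We treat
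Severi--Brauer bundles of any prime degree $p$, conic bundles being the case $p=2$.
Our main result, Theorem \ref{main}, is unconditional.
{\em An elliptic curve $E$ over a number field $k$ carries a Severi--Brauer
bundle $X\to E$ of degree $p$ satisfying $(\ref{path})$ if and only if at least
one of the following conditions holds:}

\smallskip

{\em $E(k)$ is infinite}, see Section \ref{rank};

{\em some primary component of $\Sha(E)$ is infinite}, see Section \ref{sha};

{\em $p=2$ and $k$ has at least two real places}, see Section \ref{real}.

\smallskip

\noindent
The second condition is conjectured never to hold. In the other two cases
$X\to E$ can be chosen smooth outside a single closed point, as in \cite{CPS}.
For $k=\Q$ the criterion becomes $L(E,1)=0$ (Corollary \ref{L}).

We also give an explicit example over $\Q$ with only two singular geometric
fibres (Theorem \ref{explicit}). It is the conic bundle
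\begin{equation}\label{example}
y^2=x^3+x^2+18x-11,\qquad u^2-13\cdot 643\cdot 691\,w^2=3x+4.
\end{equation}
No example has fewer singular fibres unless $\Sha(E)$ is infinite.

When $E(k)$ is infinite, the absence of rational points comes from an infinite
descent. We use a cyclic algebra made from a character $\chi$ and a division
polynomial. Its ramification locus is stable under multiplication by a prime $\ell$.
As a result, if the fibre over $\ell Q$ has a local point at a place where $\chi$ is
unramified, then so does the fibre over $Q$. The ramified places are chosen so that
reciprocity gives the same conclusion there, and so that solubility at these places
forces divisibility by $\ell$ in $E(k)$. A point of $E(k)$ with a soluble fibre is
therefore infinitely $\ell$-divisible, hence torsion.

This argument does not exclude the elements of $E(k)\otimes\Z_q$ for a prime
$q\not=\ell$, which are infinitely $\ell$-divisible. For suitable $q$ we show that
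a primitive element of this group lifts to the \'etale Brauer--Manin set. Pulling back
to a $q$-covering of $E$ keeps this element and discards the torsion points.
The periodicity of division values, and the persistence of an insoluble place from
a point to its multiples, were used by Bhakta, Loughran, Rydin Myerson and Nakahara
\cite{BLRN} to show that the soluble fibres of certain conic bundles have density zero.

Two questions are left open. We reach two singular fibres only over $\Q$ and over
fields with two real places. Our method also does not produce a variety
with finite geometric fundamental group satisfying (\ref{path}).

Section \ref{prep} gives a criterion for the \'etale Brauer--Manin set to be non-empty.
Section \ref{ec} concerns torsion points. The bundles are constructed in
Section \ref{counter}, and the classification is completed in Section \ref{conv}.

\section{Brauer groups and coverings of Severi--Brauer bundles}\label{prep}

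Throughout, $k$ is a number field, $p$ is a prime, and $E$ is an elliptic curve
over $k$ with origin $O$. We write $\Ga_F$ for the absolute Galois group of a field
$F$, and fix an embedding $\bar k\subset\bar k_v$ for each place $v$.

Let $Y$ be a smooth, projective, geometrically integral curve over $k$. A
{\em Severi--Brauer bundle of degree $p$} is a morphism $X\to Y$, with $X$ smooth,
projective and geometrically integral, whose generic fibre is the Severi--Brauer
variety of a central simple algebra of degree $p$. The {\em class} of the bundle is
the class $\alpha\in\Br(k(Y))$ of this algebra.

Conversely, suppose that the class $\alpha$ of such an algebra is unramified outside
a finite closed set $\Sigma\subset Y$. A maximal order defines a Severi--Brauer scheme
over $Y\setminus\Sigma$. By a {\em model} of $\alpha$ we mean a bundle extending this
scheme. For $p=2$ we take it relatively minimal, so that all fibres are conics.
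For any field $F\supset k$, the fibre over $Q\in(Y\setminus\Sigma)(F)$ has an $F$-point
if and only if $\alpha(Q)=0$.

We write $\partial_P$ for the residue at a closed point $P$.
If $\chi:\Ga_k\to\Q/\Z$ is a character of order $p$ and $g\in k(Y)^*$, the cyclic
algebra $(\chi,g)$ has residue $\mathrm{ord}_P(g)\chi$ at $P$.
The next lemma is well known.

\begin{lem}\label{vert}
Let $X\to Y$ be a Severi--Brauer bundle with class $\alpha$. Every element of $\Br(X)$
comes from some $\beta\in\Br(k(Y))$ such that $\partial_P\beta$ is a multiple of
$\partial_P\alpha$ for every closed point $P$.
\end{lem}
{\em Proof.} The Brauer group of a field surjects onto that of any Severi--Brauer
variety over it, so our element comes from some $\beta\in\Br(k(Y))$. Let $K/k(P)$ be
the cyclic extension defined by $\partial_P\alpha$, and let $t$ be a uniformiser at $P$.
Over $K((t))$ the class $\alpha$ comes from $\Br(K)$. Hence it vanishes over $K'((t))$,
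where $K'$ is the function field of a Severi--Brauer variety over $K$. The resulting
$K'((t))$-point of $X$ extends to $K'[[t]]$, so $\partial_P\beta$ vanishes over $K'$.
As $K$ is algebraically closed in $K'$, it vanishes over $K$. $\Box$

\medskip

Let $T=\varprojlim E[N]=\prod_\ell T_\ell$. Let $\xi:\Ga_k\to T$ be a continuous
cocycle, with image $\xi_N$ in $E[N]$. Let $Y_N$ be the twist of $E$ whose geometric
points are those of $E$, with the Galois action
$$\sigma*z=\sigma z+\xi_N(\sigma).$$
Multiplication by $e$ is a $k$-morphism $Y_{Ne}\to Y_N$. In particular we have
$\pi_N=[N]:Y_N\to Y_1=E$. A point of $E(F)$ lifts to $Y_N(F)$ exactly when its Kummer
class in $H^1(F,E[N])$ is $-[\xi_N]$. For a bundle $X\to E$ we put $X_N=X\times_EY_N$.

We call $\xi$ a {\em Selmer cocycle} if $Y_N(\AA_k)\not=\emptyset$ for all $N$.
By compactness there are then points $\eta_{N,v}\in Y_N(k_v)$, for all $N$ and $v$,
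such that $e\,\eta_{Ne,v}=\eta_{N,v}$. Such a family is an {\em adelic point of the
tower}. At an archimedean place we are free to add $\exp(\theta/N)$ to $\eta_{N,v}$,
for any $\theta$ in the Lie algebra of $E(k_v)$.

\begin{prop}\label{crit}
Let $X\to E$ be a model of a class $\alpha$ unramified outside $\Sigma$. Let
$(\eta_{N,v})$ be an adelic point of the tower such that $\eta_{1,v}\notin\Sigma$ and
$\alpha(\eta_{1,v})=0$ for all $v$. Suppose that for every $N$ and every closed point
$P$ of $\pi_N^{-1}(\Sigma)$ there is $\beta_P\in\Br(Y_N\setminus P)$ with
$$\partial_P\beta_P=\partial_P(\pi_N^*\alpha),\qquad
\sum_v\inv_v\,\beta_P(\eta_{N,v})=0.$$
Then $X_d(\AA_k)^{\et,\Br}\not=\emptyset$ for every $d\geq1$.
\end{prop}
{\em Proof.} Choose $\zeta_v\in X(k_v)$ above $\eta_{1,v}$, and put
$\zeta_{N,v}=(\zeta_v,\eta_{N,v})\in X_N(k_v)$.

Modulo constants, $\Br(Y_N)$ embeds in $H^1(k,\Pic(\ov Y_N))$, which is a quotient of the
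torsion group $H^1(k,\Pic^0(\ov Y_N))$. The morphism $Y_{Ne}\to Y_N$ induces
multiplication by $e$ on $\Pic^0$. So each element of $\Br(Y_N)$ becomes constant on
some $Y_{Ne}$, and is therefore orthogonal to $(\eta_{N,v})_v$. By Lemma \ref{vert}, each
element of $\Br(X_N)$ comes from the group generated by $\Br(Y_N)$ and the $\beta_P$.
Thus $(\zeta_{N,v})_v\in X_N(\AA_k)^{\Br}$ for all $N$.

Let $X'\to X_d$ be a torsor of a finite $k$-group scheme. By Tsen's theorem $\ov X_d$ is
birational to $\ov Y_d\times\P^{p-1}$ over $\ov Y_d$, so $\ov X_d$ and $\ov Y_d$ have the
same fundamental group. Hence the torsor becomes trivial on $\ov X_N$ for some multiple
$N$ of $d$. Its pullback to $X_N$ then comes from a torsor over $k$, so $X_N\to X_d$
factors through a twist of $X'$. The image of $(\zeta_{N,v})_v$ in this twist is
orthogonal to its Brauer group and lifts $(\zeta_{d,v})_v$. $\Box$

\section{Torsion points of elliptic curves}\label{ec}

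Fix an equation $y^2=r(x)$ of $E$, where $r$ is a monic cubic with integral
coefficients. Let $S$ consist of the archimedean places and the places dividing
$2p\,\mathrm{disc}(r)$. For a finite place $v$ we denote by $\F_v$ the residue field
and by $p_v$ its characteristic. The reduction of a point $z$ is denoted by $\bar z$.

\subsection{The Galois action}

Let $G$ be the image of $\rho:\Ga_k\to\GL(T)$, and let $k_\infty$ be the field generated
by all torsion points of $E$. Put $C=\End(\ov E)\otimes\hat\Z$ if $\ov E$ has complex
multiplication, and $C=\End(T)$ otherwise. Write $C=\prod C_\ell$. Let
$C(n)\subset C^*$ be the subgroup acting trivially on $E[n]$, and let
$U(n)=\hat\Z^*\cap C(n)$.

By Serre's theorem and the theory of complex multiplication \cite[\S\S4.4--4.5]{Se1},
there is an integer $n_0$ such that $C(n_0)\subset G$. We take $n_0$ divisible by $12p$
and by the discriminant of $\End(\ov E)$. A prime congruent to $-1$ modulo $n_0$
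is called {\em admissible}.

We use Sah's lemma: if a central element of a group acts on a module as a scalar $u$,
then $u-1$ kills $H^1$. The following is a case of the Kummer theory of
Bashmakov \cite{Ba} and Ribet \cite{Ri}.

\begin{lem}\label{kummer}
Let $\ell$ be admissible. Then $C_\ell^*$ is transitive on the points of exact order
$\ell^j$ for each $j$, and $\kappa=\End_k(E)/\ell$ is a field. The Kummer homomorphism
$$\delta:\Ga_{k(E[\ell])}\to\Hom_\kappa(E(k)/\ell,E[\ell])$$
is surjective, even when restricted to $\Ga_{k_\infty}$.
\end{lem}
{\em Proof.} In the case of complex multiplication $\ell$ is inert in $\End(\ov E)$,
since the character of an imaginary quadratic field is odd. This gives the transitivity,
which is clear in the other case. It follows in both cases that $E[\ell]$ is a simple
$\Ga_k$-module with endomorphism ring $\kappa$.

Let $Q_1,\ldots,Q_s$ be a $\kappa$-basis of $E(k)/\ell$. Then $\delta(\Ga_{k_\infty})$ is
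a $\Ga_k$-submodule of $E[\ell]^s$. If it is proper, the Kummer class of some non-zero
$\kappa$-linear combination of the $Q_i$ vanishes over $k_\infty$. This is impossible,
since $H^1(G,E[\ell])=0$ by Sah's lemma applied to $-1\in C_\ell^*$. $\Box$

\medskip

Now let $q$ be any prime, let $\xi$ be a Selmer cocycle with values in $T_q\subset T$,
and let $(\eta_{N,v})$ be an adelic point of its tower. Put $V=T_q\otimes\Q$ and
$\Lambda=\xi(\Ga_{k_\infty})$. This is a closed $\Ga_k$-submodule of $T_q$.

Let $v$ be a finite place. For $d$ prime to $q$ we have $Y_d=E$, and $\eta_{d,v}$ is
divisible in $E(k_v)$ by every integer prime to $q$. Hence
\begin{equation}\label{proq}
\eta_{d,v}\text{ lies in the pro-$q$ part of }E(k_v).
\end{equation}
If $v\nmid q$, this part is finite. The $\eta_{N,v}$ are then torsion points, and define
an element $\eta_v$ of $\varprojlim E(\bar k)_{\mathrm{tors}}=T\otimes\Q$. Their
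rationality means that $\xi(\tau)=(1-\tau)\eta_v$ for $\tau\in\Ga_{k_v}$. Since
$E(k_v)_{\mathrm{tors}}$ is finite, $T\otimes\Q$ has no non-zero $\Ga_{k_v}$-invariants.
Thus $\eta_v\in V$, so every $\eta_{N,v}$ has order a power of $q$.

For example, let $R\in E(k)$ and let $(R_N)$ be a compatible system of division points
of $R$. The {\em $q$-adic Kummer cocycle} of $R$ is the $T_q$-component $\xi$ of
$\sigma\mapsto(\sigma R_N-R_N)_N$. Here $[\xi_N]$ is the Kummer class of a multiple of $R$,
so each curve $Y_N$ has a $k$-point and is isomorphic to $E$. For finite $v$,
the point $\eta_{1,v}$ is the pro-$q$ component of $-R$.

\begin{lem}\label{homothety}
$(i)$ If $\Lambda=0$, the class of $\xi$ has finite order.

$(ii)$ There is a multiple $n_1$ of $n_0q$, equal to $n_0q$ if $\Lambda=T_q$, with the
following property. For each $v\notin S$, $v\nmid q$, there is an $s\geq0$ such that for
every $g\in C(n_1q^s)$ some $\sigma\in\Ga_k$ satisfies
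$$\sigma*z=\eta_{N,v}+g(z-\eta_{N,v})$$
on every $Y_N$, for all torsion points $z$.
\end{lem}
{\em Proof.} Let $W\subset V$ be the subspace spanned by $\Lambda$. Modulo $W$ the cocycle
$\xi$ factors through $G$, and $G$ contains a homothety which is non-trivial on $V$.
By Sah's lemma there is $b\in V$ such that
$\xi_0(\sigma)=\xi(\sigma)-(1-\sigma)b$ takes values in $W$. This proves $(i)$.

Modulo $\Lambda$, the cocycle $\xi_0$ is a continuous map from $G$ to the discrete group
$W/\Lambda$. So it vanishes on some $C(n_1)$. If $\Lambda=T_q$ we take $b=0$ and
$n_1=n_0q$.

For $\tau\in\Ga_{k_v}$ we have $(1-\tau)(\eta_v-b)\in W$. The Frobenius at $v$ has no
eigenvalue $1$ on $V$, so $\eta_v-b\in W$. Choose $s$ such that
$(1-g)(\eta_v-b)\in\Lambda$ for all $g\in C(n_1q^s)$. If $\rho(\sigma)=g$ lies in this
group, then $\xi(\sigma)-(1-g)\eta_v\in\Lambda$. After multiplying $\sigma$ by an element
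of $\Ga_{k_\infty}$ we get $\xi(\sigma)=(1-g)\eta_v$, as required. $\Box$

\subsection{Division polynomials}

Let $\psi_a$, $a\in\Z$, be the division polynomials, with $\psi_{-a}=-\psi_a$.
The following facts hold for $E$ and for its reductions outside $S$
\cite[Exercise 3.7]{Si}. For $z\not=O$ we have $\psi_a(z)=0$ if and only if $az=O$, and
\begin{gather}
\psi_{ab}=(\psi_a\circ[b])\,\psi_b^{a^2},\label{chain}\\
\psi_{a+b}\psi_{a-b}=\psi_{a+1}\psi_{a-1}\psi_b^2-\psi_{b+1}\psi_{b-1}\psi_a^2.\label{rec}
\end{gather}
If $M$ is odd and prime to the characteristic, $\psi_M$ is a polynomial in $x$ of degree
$(M^2-1)/2$ with leading coefficient $M$, and its zeros on $E$ are simple.

When $M\equiv1\bmod 2p$, this degree is divisible by $p$, and we make the convention
$$\psi_M(O)=M.$$
Then $(\chi,\psi_M)$ is unramified outside $E[M]\setminus O$, and its value at any other
point $z$, including $O$, is $(\chi,\psi_M(z))$. For a finite set $D$ of points we put
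$\psi_M(D)=\prod_{z\in D}\psi_M(z)$.

\begin{lem}\label{local}
Let $M\equiv1\bmod 2p$, let $v\notin S$ be prime to $M$, let $F$ be a finite
extension of $k_v$, and let $z\in E(F)$.

$(i)$ If $\bar z=O$, then $\psi_M(z)\in MF^{*p}$.

$(ii)$ If $M\bar z\not=O$, then $\psi_M(z)$ is a unit with reduction $\psi_M(\bar z)$.

$(iii)$ If $\bar z\not=O$ and $M\bar z=O$, then $\psi_M(z)$ and $\psi_M(\ell z)$ have the
same valuation for every prime $\ell\nmid Mp_v$.
\end{lem}
{\em Proof.} Part $(i)$ follows by looking at the leading term, and $(ii)$ is clear.
In $(iii)$ write $x\circ[M]=\phi_M/\psi_M^2$, where the polynomials $\phi_M$ and
$\psi_M$ have no common zero modulo $v$. Then the valuation of $\psi_M(z)$ is that of
the parameter of $Mz$ in the formal group, and the same holds for $\ell z$.
Multiplication by $\ell$ in the formal group preserves this valuation. $\Box$

\medskip

The next lemma is a form of Ward's symmetry law \cite{Wa}.

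\begin{lem}\label{ward}
Let $F$ be an extension of $k$, or of $\F_v$ with $v\notin S$. Let $z\in E(F)$ be a non-zero
point killed by $n$. If $M\equiv1\bmod 2pn$, then $\psi_M(z)\in F^{*p}$.
\end{lem}
{\em Proof.} Put $u_j=\psi_{1+jn}(z)\in F^*$. Formula (\ref{rec}) with $b=n$ gives
$u_{j+1}u_{j-1}=cu_j^2$, with $c$ independent of $j$. As $u_0=1$, we get
$u_j=u_1^jc^{j(j-1)/2}$ for all $j\in\Z$. This is a $p$-th power when $2p$ divides $j$. $\Box$

\medskip

To deal with all coverings at once we need a version in which the orders of the points are unbounded.

\begin{lem}\label{orbit}
Let $F\supset k$ be a field, and let $n$ be a multiple of $4p$. Let $D$ be a finite set of
non-zero torsion points of $E$, stable under $\Ga_F$ and under $U(n)$. If
$M\equiv1\bmod pn$ is prime to the orders of these points, then $\psi_M(D)\in F^{*p}$.
\end{lem}
{\em Proof.} We compute in $F^*/F^{*p}$. Let $e$ be a multiple of $n$ which kills $D$ and is
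prime to $M$. For integers $a\equiv1\bmod n$ prime to $e$ put $h(a)=\psi_a(D)$. By
(\ref{chain}) we have $h(ab)=h(a)h(b)$. Applying Lemma \ref{ward} over the fields $F(z)$
and taking norms, we find $h(a)=1$ for $a\equiv1\bmod 2pe$. Thus $h$ is a
homomorphism on $U(n)/U(2pe)$.

Write $e=p^se'$ with $p\nmid e'$. Since $1+pn\Z_p=(1+n\Z_p)^p$, the class of $M$ in
$U(n)/U(2pe)$ is a $p$-th power times the class of an integer
$b\equiv1\bmod 2p^{s+1}$. It remains to show that $h(b)=1$.

Let $D'$ be a finite $\Ga_F$-stable set permuted by $[b]$, and let $c$ be an integer which
kills no point of $D'$. Comparing the two expressions for $\psi_{bc}(D')$ given by
(\ref{chain}), we get
\begin{equation}\label{swap}
\prod_{z\in D'}\psi_b(cz)=\psi_b(D')^{c^2}.
\end{equation}
First take $D'=D\setminus E[e']$ and $c=e'$. Each $cz$ is killed by $p^s$, so the left side
is trivial by Lemma \ref{ward}. Hence $\psi_b(D\setminus E[e'])=1$. Next take $c=p$ and
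$D'=\{z\in E[e']\,|\,pz\in D\}$. Then (\ref{swap}) gives $\psi_b(D\cap E[e'])=1$. $\Box$

\section{Counterexamples}\label{counter}

\subsection{Bundles that degenerate at torsion points}

Let $q$, $\xi$, $(\eta_{N,v})$, $\Lambda$ and $n_1$ be as in Lemma \ref{homothety}.
We arrange that $\eta_{1,v}$ has infinite order for archimedean $v$. Consider the following data:

a finite non-empty set $B$ of places, outside $S$ and not above $q$;

a multiple $n$ of $n_1q^s$, where $s$ satisfies Lemma \ref{homothety} $(ii)$ for all $v\in B$;

a prime $m\equiv-1\bmod pn$, and the integer $M=-m$;

a character $\chi$ of order $p$, unramified outside $B$, and trivial at the places of $S$
and at the places above $m$.

\noindent Put $\Sigma=E[m]\setminus O$.

\begin{prop}\label{etale}
Let $X\to E$ be a model of $\alpha$, where either

$(a)$ $\alpha=(\chi,\psi_M)$, and $\eta_{1,v}\not=O$ for all $v\in B$; or

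$(b)$ $\alpha=(\chi,\psi_M/M)$, $\Lambda=T_q$, and $\eta_{1,v}=O$ for all $v\in B$.

\noindent Then $X_d(\AA_k)^{\et,\Br}\not=\emptyset$ for all $d$. In case $(b)$,
$\pi_q^{-1}(\Sigma)$ is a single closed point.
\end{prop}
{\em Proof.} We verify the hypotheses of Proposition \ref{crit}. As $m\not=q$,
(\ref{proq}) shows that $\eta_{1,v}\notin\Sigma$.

Write $N=m^jN'$ with $m\nmid N'$, and let $\Sigma_j$ be the set of points of exact order
$m^{j+1}$. The geometric points of $\pi_N^{-1}(\Sigma)$ form the set $E[N']+\Sigma_j$.
By Lemma \ref{homothety} $(ii)$, each $g\in C_m^*$ acts on this set as an element
of $\Ga_k$ does. Since $m$ is admissible, the closed points of $\pi_N^{-1}(\Sigma)$ are
therefore the sets $P=Z+\Sigma_j$, where $Z$ is an orbit of the twisted action on
$E[N']$. In case $(b)$ the $q$-primary part of $E[N']$ is one orbit, because
$\Ga_{k_\infty}$ acts on it by all translations. This proves the last assertion.

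The function $g_Z(t)=\prod_{z\in Z}\psi_M(m^j(t-z))$ on $Y_N$ is defined over $k$.
Its divisor is congruent to $P$ modulo $p$. So $\beta_P=(\chi,g_Z)$ lies in
$\Br(Y_N\setminus P)$ and has the required residue. We have
$$\beta_P(\eta_{N,v})=(\chi,\psi_M(D_v)),\qquad
D_v=\{m^j(\eta_{N,v}-z)\,|\,z\in Z\}.$$
The set $D_v$ is in bijection with $Z$, it is stable under the usual action of $\Ga_{k_v}$,
and $N'D_v=\{\eta_{1,v}\}$.

If $v\in S$ or $v|m$, the local invariant is zero, as $\chi$ is trivial at $v$.

Let $v$ be any other place outside $B$. By (\ref{proq}) the reductions of the points of $D_v$
have order prime to $m$. By Lemma \ref{local} $(i)$, $(ii)$ and taking norms, the
valuation of $\psi_M(D_v)$ is divisible by $p$. As $\chi$ is unramified at $v$,
the invariant is zero.

Let $v\in B$. Then $D_v$ consists of torsion points of order prime to $m$, and it is stable
under $U(n)$ by Lemma \ref{homothety} $(ii)$. We have $O\in D_v$ exactly when
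$\eta_{N,v}\in Z$. By Lemma \ref{orbit} applied to $D_v\setminus O$, the invariant is
$\inv_v(\chi,M)$ if $\eta_{N,v}\in Z$, and zero otherwise.

In case $(a)$ we have $N\eta_{N,v}\not=O$ for $v\in B$, so all the invariants vanish. In case
$(b)$ the points $\eta_{N,v}$, $v\in B$, lie in the $q$-primary part of $E[N']$. So $Z$
contains all of them or none. The sum of the invariants is then
$\sum_{v\in B}\inv_v(\chi,M)$ or zero. The former is also zero by reciprocity, since
$(\chi,M)$ is trivial outside $B$.

Finally, the case $N=1$ of this computation shows that $\alpha(\eta_{1,v})=0$ for all $v$. $\Box$

\medskip

Let $\mathrm{Cl}(k)$ be the class group of $k$, and put
$$b=|S|+[k:\Q]+\dim_{\F_p}(\mathrm{Cl}(k)/p)+1.$$
A {\em system of places} is a disjoint union $B=B_1\cup\ldots\cup B_b$ of finite
non-empty sets of places of degree one outside $S$, such that the primes $p_v$,
$v\in B$, are pairwise distinct and congruent to $1$ modulo $p$.

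\begin{lem}\label{char}
Let $B$ be a system of places, and let $n$ be prime to all $p_v$, $v\in B$. There are
arbitrarily large primes $m\equiv-1\bmod pn$ for which there exist a character $\chi$
as above and $c_1,\ldots,c_b\in\frac1p\Z/\Z$, not all zero, such that
$$\inv_v(\chi,-m)=c_j\quad\text{for all } j \text{ and all } v\in B_j.$$
\end{lem}
{\em Proof.} By Dirichlet's theorem we can take $m$ such that $-m$ is not a $p$-th power
modulo any $p_v$, $v\in B$. Let $S'$ be the union of $S$ and the places above $m$. Let
$I$ be the id\`ele group of $k$, and
$J=\prod_{v\in S'}k_v^*\times\prod_{v\notin S'}\mathcal O_v^*$. For $v\in B$ let
$\varepsilon_v$ be the character of $\mathcal O_v^*$ of order $p$ with
$\varepsilon_v(-m)=1/p$. Consider the $b$ characters $\sum_{v\in B_j}\varepsilon_v$
of $J/J^p$.

The kernel of $J/J^p\to I/k^*I^p$ is a quotient of the group of classes in $k^*/k^{*p}$
whose valuations outside $S'$ are divisible by $p$. By the unit theorem its dimension is
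at most $|S'|+\dim_{\F_p}(\mathrm{Cl}(k)/p)<b$. So a non-trivial linear combination of
our characters vanishes on this kernel, and extends to the profinite group $I/k^*I^p$.
Class field theory gives $\chi$. $\Box$

\subsection{Curves of positive rank}\label{rank}

\begin{lem}\label{places}
If $E(k)$ is infinite, there are a system of places $B$ and admissible primes
$\ell_1,\ldots,\ell_b$ with the following properties.

$(i)$ For all $v,w\in B$, the prime $p_v$ does not divide $n_0|E(\F_w)|$.

$(ii)$ If $i<j$ and $v\in B_i$, then $\ell_j$ does not divide $|E(\F_v)|$.

$(iii)$ For $Q\in E(k)$, the number of $v\in B_j$ at which $\bar Q$ has order divisible by
$\ell_j$ is zero if $Q\in\ell_jE(k)$, and is prime to $p$ otherwise.
\end{lem}
{\em Proof.} Suppose that $B_1,\ldots,B_{j-1}$ are constructed. Let $\ell=\ell_j$ be an
admissible prime greater than $p_w$ and $|E(\F_w)|$ for all $w$ in these sets.
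Let $\kappa$ be as in Lemma \ref{kummer}. The set $B_j$ will contain one place for each
$\kappa$-hyperplane $H\subset E(k)/\ell$. We choose these places one after another.

Let $u\in U(n_0)$ have component $1+\ell$ at $\ell$, component $-1$ at $p_w$ for every
place $w$ chosen so far, and component $1$ elsewhere. By Lemma \ref{kummer} there is
$\sigma\in\Ga_k$ such that $\rho(\sigma)=u$ and $\delta(\sigma)$ has kernel $H$.
By the Weil pairing $\sigma$ fixes $\mu_p$. Consider the field generated over $k$ by
$\mu_p$, $E[\ell^2]$, the groups $E[p_w]$, and $[\ell]^{-1}E(k)$. By Chebotarev's theorem
there is a place $v\notin S$ of degree one whose Frobenius in this field is conjugate
to $\sigma$. We take $p_v$ greater than $\ell$, $n_0$ and all the previous $p_w$ and $|E(\F_w)|$.

Then $p_v\equiv1\bmod p$, and no previous $p_w$ divides $|E(\F_v)|$. The $\ell$-primary part
of $E(\F_v)$ is $(\Z/\ell)^2$. In particular $p_v\nmid|E(\F_v)|$, since
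$\ell^2p_v$ exceeds the Hasse bound. This gives $(i)$ and $(ii)$.

Moreover, $\bar Q$ has order prime to $\ell$ if and only if $\bar Q\in\ell E(\F_v)$, that is,
if and only if the class of $Q$ is in $H$. The number of hyperplanes which do not contain a
given non-zero vector is a power of $|\kappa|$. As $\ell\not=p$, this gives $(iii)$. $\Box$

\begin{theo}\label{t-rank}
If $E(k)$ is infinite, there is a Severi--Brauer bundle of degree $p$ over $E$ which
satisfies $(\ref{path})$ and is smooth outside one closed point.
\end{theo}
{\em Proof.} Take $B$ and $\ell_1,\ldots,\ell_b$ from Lemma \ref{places}. Let $q$ be an
admissible prime greater than $p_v$ and $|E(\F_v)|$ for all $v\in B$. Choose
$R\in E(k)\setminus qE(k)$, and let $\xi$ be its $q$-adic Kummer cocycle. Lemma
\ref{kummer} and Nakayama's lemma give $\Lambda=T_q$. By (\ref{proq}) we have
$\eta_{1,v}=O$ for $v\in B$.

Put $n=n_0q^s\prod_{v\in B}|E(\F_v)|$, with $s$ large. By Lemma \ref{places} $(i)$
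we can apply Lemma \ref{char}. It gives $m$, $\chi$ and $c_1,\ldots,c_b$. We take $m$
greater than $|E(\F_w)|$ for all $w\notin S$ above $\ell_1\cdots\ell_b$. Put $M=-m$, and let
$X$ be a model of $\alpha=(\chi,\psi_M/M)$. By Proposition \ref{etale} $(b)$ the bundle
$X_q\to Y_q\simeq E$ is smooth outside one closed point, and
$X_q(\AA_k)^{\et,\Br}\not=\emptyset$.

Since $E(k)[q]=0$, the set $\pi_q(Y_q(k))=-R+qE(k)$ contains no torsion point. So
$X_q(k)=\emptyset$ will follow if we show that
$$A=\{Q\in E(k)\text{ of infinite order}\ |\ \alpha(Q)=0\}$$
is empty. Let $j$ be the largest index with $c_j\not=0$, and put $\ell=\ell_j$.
By the Mordell--Weil theorem it is enough to prove that $A\subset\ell A$.

Let $v\in B_i$. Since $M\equiv1\bmod 2p|E(\F_v)|$, Lemmas \ref{local} and \ref{ward} give,
for all $z\in E(k_v)$,
\begin{equation}\label{delta}
\inv_v\,\alpha(z)=\begin{cases}0&\text{if }\bar z=O,\\ -c_i&\text{if }\bar z\not=O.\end{cases}
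\end{equation}
Let $Q\in A$. Then $\bar Q=O$ at all $v\in B_i$ with $c_i\not=0$. By Lemma \ref{places}
$(iii)$ we can write $Q=\ell Q'$ with $Q'\in E(k)$. Let us compute the invariants of $\alpha(Q')$.

They vanish for $v\in S$ and for $v|m$. At any other $v\notin B$ the character $\chi$ is
unramified, so the invariant depends only on the valuation of $\psi_M(Q')$ modulo $p$.
If $\bar Q'$ does not have order $m$, it is zero by Lemma \ref{local} $(i)$, $(ii)$.
If $\bar Q'$ has order $m$, then $v\nmid\ell$ by the choice of $m$. Lemma \ref{local}
$(iii)$ then gives $\inv_v\alpha(Q')=\inv_v\alpha(Q)=0$.

Let $v\in B_i$ with $i\not=j$. If $c_i=0$, the invariant is zero by (\ref{delta}). Otherwise
$i<j$, so $\bar Q'=O$ by Lemma \ref{places} $(ii)$, and the invariant is again zero.

At $v\in B_j$ the point $\bar Q'$ has order $1$ or $\ell$. By (\ref{delta}) and reciprocity,
the number of $v\in B_j$ at which it has order $\ell$ is divisible by $p$. By Lemma
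\ref{places} $(iii)$ this number is zero. So all the invariants of $\alpha(Q')$ vanish,
and $Q'\in A$. $\Box$

\subsection{Curves with an infinite Shafarevich--Tate group}\label{sha}

\begin{theo}\label{t-sha}
Suppose that $E(k)$ is finite and that the $q$-primary part of $\Sha(E)$ is infinite for
some prime $q$. Then some Severi--Brauer bundle of degree $p$ over $E$ satisfies $(\ref{path})$.
\end{theo}
{\em Proof.} The inverse limit of the $q^i$-Selmer groups is a subgroup of $H^1(k,T_q)$.
It surjects onto the $q$-adic Tate module of $\Sha(E)$, which is non-zero and torsion-free.
Hence there is a Selmer cocycle $\xi'$ with values in $T_q$ whose class has infinite order.
Put $d=|E(k)|$ and $\xi=d\xi'$. In the tower of $\xi$ we have $Y_d=E$ and $\pi_d=[d]$,
so $\pi_d(Y_d(k))=\{O\}$.

By Lemma \ref{homothety} $(i)$ there are $\sigma\in\Ga_{k_\infty}$ and $N$ with
$\xi_N(\sigma)\not=0$. Then $\sigma$ fixes $\mu_p$ and has no fixed point on
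$\pi_N^{-1}(O)$. By Chebotarev's theorem there is a system of places $B$ such that, for all
$v\in B$, we have $p_v\nmid n_1$ and $\pi_N^{-1}(O)$ has no $k_v$-point. In particular
$\eta_{1,v}\not=O$ for $v\in B$.

Apply Lemma \ref{char} to $n=n_1q^s$, with $s$ large. Put $M=-m$, and let $X$ be a model of
$\alpha=(\chi,\psi_M)$. By Proposition \ref{etale} $(a)$ we have
$X_d(\AA_k)^{\et,\Br}\not=\emptyset$. Since $\alpha(O)=(\chi,M)\not=0$, we have
$X_d(k)=\emptyset$. $\Box$

\subsection{Fields with two real places}\label{real}

Here we use the real deformation of \cite[Thm. 5.6]{CPS}. The following lemma removes the
assumption on the Galois image made there.

\begin{lem}\label{generic}
Suppose that $k$ has a real place. There is $x_0\in k$, greater than the real roots of $r$
at every real place, such that $x=x_0$ defines a closed point $P\in E$ of degree $2$
and $[N]^{-1}(P)$ is integral for all $N\geq1$.
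\end{lem}
{\em Proof.} Let $\mathcal G$ be the Galois group over $k(x)$ of the Galois closure of the
tower of coverings $x\circ[n_0^j]:E\to\P^1_k$. An open subgroup of $\mathcal G$ embeds in
$\prod_{\ell|n_0}T_\ell\rtimes\GL(T_\ell)$. So $\mathcal G$ has an open subgroup which is a
finite product of finitely generated pro-$\ell$ groups. Its Frattini subgroup $\Phi$ is
therefore open \cite[\S10.6]{Se2}. By Hilbert's irreducibility theorem applied to
$\mathcal G/\Phi$, there are arbitrarily large integers $x_1$ with decomposition group
$\mathcal G$.

Take such an $x_1$, and put $K=k(\sqrt{r(x_1)})$ and $R_1=(x_1,\sqrt{r(x_1)})$. Then
$\Ga_k$ is transitive on $[n_0^j]^{-1}\{\pm R_1\}$ for all $j\geq 0$. For $x_1$ large,
$R_1$ has infinite order, and above each real place of $k$ it is a real point of the
identity component.

Let $E'$ be the twist of $E$ by $K/k$. We identify $E'(k)$ with the group of points of $E(K)$
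of trace zero. Write $R_1=cR$ with $R\in E'(k)$, where $c$ is prime to $n_0$ and as
large as possible. Put $x_0=x(R)\in k$. As $c$ is odd, $R$ also lies on the identity
components, which gives the inequalities for $x_0$. Multiplication by $c$ is an equivariant
bijection from $[n_0^j]^{-1}\{\pm R\}$ to $[n_0^j]^{-1}\{\pm R_1\}$. Thus
$[n_0^j]^{-1}(P)$ is integral.

Let $\ell\nmid n_0$. We claim that $E[\ell]$, and hence $E'[\ell]$, is simple. The group
$C_\ell^*$ preserves no line, unless $\ov E$ has complex multiplication and $\ell$ splits.
In that case it preserves exactly two lines, and $\Ga_k$ exchanges them because $k$ has
a real place. This proves the claim.

An element of $\Gal(Kk_\infty/k)$ above $2\in C_\ell^*$ is central, and acts on $E'[\ell]$
as $\pm2\not=1$. By Sah's lemma the non-zero Kummer class of $R$ in $H^1(k,E'[\ell])$
stays non-zero over $Kk_\infty$. So the Kummer homomorphism $\Ga_{Kk_\infty}\to T$ of $R$
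is surjective modulo $\ell$. Its image is closed, hence contains
$\prod_{\ell\nmid n_0}T_\ell$. For $N'$ prime to $n_0$, the group $\Ga_k$ thus induces
all translations by $E[N']$ on $[n_0^jN']^{-1}(R)$. Therefore $[n_0^jN']^{-1}(P)$ is
integral. Every $N$ divides such an integer $n_0^jN'$. $\Box$

\begin{theo}\label{t-real}
Suppose that $k$ has at least two real places and that $E(k)$ is finite. There is a conic
bundle over $E$ which satisfies $(\ref{path})$ and is smooth outside one closed point
of degree $2$.
\end{theo}
{\em Proof.} Let $v_1\not=v_2$ be real places, and take $x_0$ and $P$ from Lemma \ref{generic}.
By weak approximation choose $a\in k^*$, negative at $v_1$ and $v_2$, with the following
property: for each $Q\in E(k)\setminus O$ such that $x(Q)-x_0\notin k^{*2}$, the quaternion
algebra $(a,x(Q)-x_0)$ is ramified at some finite place. The quaternion algebra ramified
exactly at $v_1$ and $v_2$ is split by $k(\sqrt a)$. So it has the form $(a,c)$, with $c$
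negative at $v_1$ and $v_2$.

Let $X$ be a model of $\alpha=(a,c(x-x_0))$, which is unramified outside $P$. We have
$\alpha(O)=(a,c)\not=0$. For any other $Q\in E(k)$, the class $\alpha(Q)$ either equals
$(a,c)$ or is ramified at a finite place. Hence $X(k)=\emptyset$.

Take $\xi=0$, and $\eta_{N,v}=O$ for $v\not=v_1,v_2$. For $v=v_1,v_2$ take
$\eta_{N,v}=\exp(\theta_v/N)$, where $\exp(\theta_v)$ is the point of order $2$ on the
identity component. The function $c(x-x_0)$ is positive at this point. So
$\alpha(\eta_{1,v})=0$ for all $v$. Since $[N]^{-1}(P)$ is a single closed point,
Proposition \ref{crit} applies, with $[N]^*\alpha$ as the class attached to this point. $\Box$

\subsection{A conic bundle over $\Q$ with two singular fibres}

Let $E$ be the curve $y^2=x^3+x^2+18x-11$ over $\Q$, of discriminant $-2^4\cdot31^3$.
This is the curve 124a2 of Cremona's tables \cite{LMFDB}, from which we take two facts.
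The group $E(\Q)$ is infinite cyclic, generated by $H=(9,31)$. The isogeny class of $E$
consists of two curves without complex multiplication, linked by an isogeny of degree $3$.

Put $f=3x+4$ and $a=13\cdot643\cdot691$. We have
\begin{equation}\label{ids}
\psi_3=f\cdot(x^3+36x-92),\qquad f^3=(9x-19)^2+27y^2.
\end{equation}
The zeros of $f$ are two points $\pm P$ of order $3$, conjugate over $\Q(\sqrt{-3})$.
They span the only Galois-stable subgroup of prime order of $E$.

\begin{theo}\label{explicit}
The model $X\to E$ of the quaternion algebra $\alpha=(a,f)$, given by $(\ref{example})$,
has two singular geometric fibres. We have $X(\Q)=\emptyset$ and
$X(\AA_\Q)^{\et,\Br}\not=\emptyset$.
\end{theo}
{\em Proof.} The class $\alpha$ is ramified exactly at $\pm P$. We first describe its local values.

The integer $a$ is a square in $\R$, $\Q_3$ and $\Q_{31}$, and $-3a$ is a square in $\Q_2$.
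By (\ref{ids}) we have $(-3,f)=0$. So $\alpha$ vanishes over these four fields.

Let $v\in\{13,643,691\}$, and let $z\in E(\Q_v)$ with $\bar z\not=\pm\bar P$. Then
$\alpha(z)=0$ if and only if $f(\bar z)$ is a square in $\F_v$, where we put $f(O)=3$.
The table gives $f(nH)$ modulo squares, and the Legendre symbols that we need.
$$\begin{array}{c|cccccccc}
n&0&1&2&3&4&5&6&7\\ \hline
x(nH)&\infty&9&\frac54&1&\frac{113}{16}&753&\frac{421}{36}&\frac{14745}{9409}\\[2pt]
f(nH)&3&31&31&7&13\cdot31&31\cdot73&3\cdot7\cdot67&19\cdot31\cdot139\\
v=643&-&+&+&+&-&-&+&-\\
v=691&-&-&-&+&+&+&+&+\\
v=13&+&&&-&&&+&
\end{array}$$
We have $753^3+36\cdot753-92=31^2\cdot643\cdot691$. By (\ref{ids}) and the table,
$H$ has order $15$ modulo $643$ and $691$, and order $12$ modulo $13$.

At any other prime $v$, the class $\alpha(z)$ depends only on the parity of the valuation of
$f(z)$, and is zero unless $\bar z=\pm\bar P$. In the latter case $f(z)$ and $\psi_3(z)$ have
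the same valuation, and so do $f(2z)$ and $\psi_3(2z)$. Lemma \ref{local} $(iii)$ with
$M=-3$ then gives $\alpha(2z)=\alpha(z)$. So at these primes $\alpha(2z)=0$ implies $\alpha(z)=0$.

Suppose that $\alpha(nH)=0$. The primes $643$ and $691$ force
$n\equiv\pm3,\pm6\bmod15$. In particular $n\not=0$, so $n=2^jn'$ with $n'$ odd.
Then $n'\equiv\pm3,\pm6\bmod15$ and $n'\equiv\pm3\bmod12$. By the above,
$\alpha(n'H)$ is ramified at $13$ and nowhere else. This contradicts reciprocity, so
$X(\Q)=\emptyset$.

Now let $\xi$ be the $5$-adic Kummer cocycle of $H$, and let $(\eta_{N,v})$ be an adelic
point of its tower. Let $d$ be prime to $5$. For finite $v$, the point $\eta_{d,v}$ is
$d^{-1}$ times the pro-$5$ component of $-H$. It reduces to $O$ at $13$, and to one of
$\pm3\bar H$, $\pm6\bar H$ at $643$ and $691$. At no good prime does it reduce to
$\pm\bar P$. The points $\pm P$ are not real. Hence $\eta_{d,v}\not=\pm P$ and
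\begin{equation}\label{vanish}
\alpha(\eta_{d,v})=0\quad\text{for all places $v$ and all $d$ prime to }5.
\end{equation}

It remains to find the closed points of $Y_N$ above $\pm P$. At $31$ the curve has
multiplicative reduction, with a Tate parameter of valuation $3$. Let $e_\ell$ generate the
submodule $\Z_\ell(1)\subset T_\ell$ given by Tate's uniformisation. Fix a
perfect alternating form on $T_\ell$, and put
$$I_\ell=\{z\mapsto z+3t\langle z,e_\ell\rangle e_\ell\ |\ t\in\Z_\ell\}\subset\SL(T_\ell).$$
The inertia group at $31$ acts on $\prod_{\ell\not=31}T_\ell$ as $\prod_{\ell\not=31}I_\ell$.
The Tate parameter is not a $31$st power in the abelian extension
$F=\Q_{31}(\mu_\infty)$, so a pro-$31$ Sylow subgroup of $\Ga_F$ acts on $T$ as $I_{31}$.
Let $G_\ell$ be generated by the $G$-conjugates of $I_\ell$. Then $G_{31}\subset G$,
and the image of $G$ in $\prod_{\ell\not=31}\GL(T_\ell)$ contains $\prod_{\ell\not=31}G_\ell$.

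Modulo $\ell$, the vector $e_\ell$ does not span a Galois-stable line. For $\ell=3$ this
holds because $P$ reduces to the node $(9,0)$ modulo $31$, so that $P\notin\mu_3$.
Thus $e_\ell$ and one of its conjugates $e_\ell'$ form a basis of $T_\ell$. For
$\ell\not=3$ it follows that $G_\ell=\SL(T_\ell)$. For $\ell=3$, any $z\in T_3$ above $P$
pairs to a unit with both $e_3$ and $e_3'$. So $G_3$ is transitive on $z+3T_3$.

As $-1$ is a commutator in $\SL(T_5)$ and $\SL(T_{31})\subset G$, the group $G$ contains the
central element $-1\in\SL(T_5)$. Since $E[5]$ is simple and $H\notin5E(\Q)$, Sah's lemma
gives $\Lambda=T_5$.

Write $N=5^s3^jN'$ with $N'$ prime to $15$. By what precedes, the closed points of
$\pi_N^{-1}\{\pm P\}$ are the sets
$$P_e=E[5^s]+[3^j]^{-1}\{\pm P\}+\{\text{points of exact order }e\},\qquad e|N'.$$
For $d|N'$, the inverse image of $\{\pm P\}$ under $[N/d]:Y_N\to Y_d=E$ is the union of the
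$P_e$ with $e|(N'/d)$. By M\"obius inversion, an integral linear combination $\beta_{P_e}$ of
the classes $[N/d]^*\alpha$ has residue $a$ at $P_e$ and is unramified elsewhere.
By (\ref{vanish}) it vanishes at every $\eta_{N,v}$. Proposition \ref{crit} now gives
$X(\AA_\Q)^{\et,\Br}\not=\emptyset$. $\Box$

\begin{rem}
If a conic bundle over an elliptic curve has exactly one singular geometric fibre, the
singular point of this fibre is rational. If it has none and $\Sha(E)$ is finite, the
Brauer--Manin obstruction is the only one \cite[Prop. 6.3]{CPS}. In this sense the number
of singular fibres in Theorems \ref{t-real} and \ref{explicit} is optimal.
Theorem \ref{t-real} applies over every field with two real places, since every number field
has an elliptic curve of rank zero \cite[Thm. 1.1]{MR}.
\end{rem}

\section{The classification}\label{conv}

For conic bundles the next statement is essentially \cite[Prop. 6.5]{CPS}.

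\begin{prop}\label{suff}
Suppose that $E(k)$ and all primary components of $\Sha(E)$ are finite, and that $p$ is odd or
$k$ has at most one real place. If $X\to E$ is a Severi--Brauer bundle of degree $p$ with
$X(\AA_k)^{\Br}\not=\emptyset$, then $X(k)\not=\emptyset$.
\end{prop}
{\em Proof.} Under our finiteness assumptions, every point of $E(\AA_k)^{\Br}$ agrees with
some $k$-point at all finite places \cite[Cor. 6.2, Cor. 7.3]{St}. So there is $Q\in E(k)$
such that $X_Q(k_v)\not=\emptyset$ for all finite $v$. Let $\alpha$ be the class of the
bundle, and let $k((t))$ be the completion of $k(E)$ at $Q$. As $X$ is proper, it suffices
to split $\alpha$ over an extension of $k((t))$ of the form $k((s))$.

Suppose that $\alpha$ is unramified at $Q$. Its pullback to $X$ vanishes at the generic point,
hence in a neighbourhood of $X_Q$, since $X$ is smooth. So $\alpha(Q)$ is trivial at all
finite places. It is killed by $p$, so it is non-trivial at no more than one place. By
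reciprocity $\alpha(Q)=0$, and $\alpha$ splits over $k((t))$.

Otherwise $\chi=\partial_Q\alpha$ has order $p$, and $\alpha=\alpha_0+(\chi,t)$ over $k((t))$,
with $\alpha_0\in\Br(k)$. By the classical formula of Witt, the index of this class is $p$
times the index of $\alpha_0$ over the field defined by $\chi$. As the index of $\alpha$
divides $p$, this field splits $\alpha_0$. Thus $\alpha_0=(\chi,c)$ with $c\in k^*$, and
$\alpha=(\chi,ct)$ splits over $k((s))$, where $s^p=ct$. $\Box$

\begin{theo}\label{main}
Let $E$ be an elliptic curve over a number field $k$, and let $p$ be a prime.
The following are equivalent.

$(i)$ Some Severi--Brauer bundle $X\to E$ of degree $p$ has $X(k)=\emptyset$ and
$X(\AA_k)^{\et,\Br}\not=\emptyset$.

$(ii)$ Some Severi--Brauer bundle $X\to E$ of degree $p$ has $X(k)=\emptyset$ and
$X(\AA_k)^{\Br}\not=\emptyset$.

$(iii)$ The group $E(k)$ is infinite, or some primary component of $\Sha(E)$ is infinite,
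or $p=2$ and $k$ has at least two real places.

\noindent In the first and the third case of $(iii)$, the bundle in $(i)$ can be chosen smooth
outside one closed point of $E$.
\end{theo}
{\em Proof.} Clearly $(i)$ implies $(ii)$. Proposition \ref{suff} shows that $(ii)$ implies
$(iii)$. The rest follows from Theorems \ref{t-rank}, \ref{t-sha} and \ref{t-real}. $\Box$

\begin{cor}\label{L}
Let $E$ be an elliptic curve over $\Q$, and let $p$ be a prime. The \'etale Brauer--Manin
obstruction is the only obstruction to the Hasse principle for all Severi--Brauer bundles
of degree $p$ over $E$ if and only if $L(E,1)\not=0$.
\end{cor}
{\em Proof.} If $L(E,1)\not=0$, then $E(\Q)$ and $\Sha(E)$ are finite by modularity and
Kolyvagin's theorem \cite{Ko}, and Proposition \ref{suff} applies.

Suppose that $L(E,1)=0$. Choose a prime $q>3$ of good ordinary reduction such that $E[q]$ is
irreducible. By \cite[Thm. 1.1.2 (a)]{BCS}, the characteristic ideal of the dual Selmer
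group of $E$ over the cyclotomic $\Z_q$-extension is generated, after inverting $q$, by
the $q$-adic $L$-function. This function vanishes at the trivial character. By Mazur's
control theorem \cite{Ma} the $q^\infty$-Selmer group of $E$ over $\Q$ is infinite.
So condition $(iii)$ of Theorem \ref{main} holds. $\Box$

\end{document}
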